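\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[shortlabels]{enumitem}
\setlist{nolistsep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MR}{\textsc{MinRange}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\err}{err}

\title{On Approximation Schemes for the\\ Minimum Cost Range Assignment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ radio stations in $\R^d$, the minimum cost range assignment problem asks for
transmission ranges that make the network strongly connected and minimize the sum of their
$\alpha$-th powers. For $\alpha=1$ and $d\ge2$ the problem is $NP$-hard, and Carmi and
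Chaitman-Yerushalmi approximated it within a factor of $1.5-5\cdot10^{-5}$.

For $\alpha=1$ and every fixed $d$, we compute a $(1+\eps)$-approximation in near-linear time.
The running time is $2^{O(1/\eps)}\,n\log^{O(1)}n$ in the plane and
$2^{O((1/\eps)\log(1/\eps))}\,n\log^{O(1)}n$ for $d\ge3$. The algorithm is randomized.
A deterministic version has the same dependence on $\eps$ and is polynomial in $n$.

We match both exponents by reductions from 3SAT with a gap. Lowering either of them by more
than a constant factor, including the removal of the logarithm for $d\ge3$, would give a
subexponential algorithm for that problem.
\end{abstract}

\section{Introduction}

The stations of a wireless ad-hoc network communicate by relaying one another's messages.
A station that raises its transmission range is heard by more stations but consumes more power.
One would therefore like to choose the ranges as cheaply as possible, while still allowing a
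message to travel between any two stations.

Formally, let $S$ be a set of $n\ge2$ points in $\R^d$. A \emph{range assignment} is a function
$\rho:S\to\R_{\ge0}$. Its \emph{communication graph} $G_\rho$ has an arc from $u$ to $v$ whenever
$|uv|\le\rho(u)$, and $\rho$ is \emph{valid} if $G_\rho$ is strongly connected. The
\textsc{Minimum Cost Range Assignment} (\MR) problem asks for a valid assignment minimizing
$\sum_{v\in S}\rho(v)^\alpha$. We denote the minimum by $OPT$.

Kirousis et al.~\cite{KKKP} solved the problem on a line in polynomial time and gave a
$2$-approximation based on the minimum spanning tree. After hardness results in~\cite{KKKP,CPS},
Fuchs~\cite{Fuchs} proved $NP$-hardness in the plane for every $\alpha>0$, and $APX$-hardness in
$\R^3$ for every $\alpha>1$. For $\alpha=1$, the \emph{Hub} algorithm of Calinescu, Wan and Zaragoza
directs a minimum spanning tree towards one station and lets that station reach all the others.
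Amb\"uhl et al.~\cite{Ambuhl} showed that its ratio is $1.5$. Carmi and
Chaitman-Yerushalmi~\cite{CC} lowered the ratio to $1.5-5\cdot10^{-5}$, which is the best published
ratio that we know of.

We consider the same case, $\alpha=1$, in any fixed dimension $d\ge2$. We show
(Theorem~\ref{thm:main}) that a $(1+\eps)$-approximation can be found, with high probability, in time
\[
2^{O(1/\eps)}\,n\log^{O(1)}n\quad\text{for } d=2,
\qquad
2^{O((1/\eps)\log(1/\eps))}\,n\log^{O(1)}n\quad\text{for } d\ge3 .
\]
The dimension affects only the hidden constants. For comparison, the exponent for Euclidean TSP,
obtained by Kisfaludi-Bak, Nederlof and W\k{e}grzycki~\cite{KNW}, is $(1/\eps)^{d-1}$. We make no claim
about dimensions that grow with $n$.

We also show (Theorem~\ref{thm:lower}) that 3SAT with $N$ clauses and a constant gap reduces to
approximating \MR\ with $\eps=\Theta(1/N)$ in the plane, and with $\eps=\Theta(\log N/N)$ in $\R^3$.
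In both cases our exponent is $\Theta(N)$. Hence both exponents are optimal under the Gap Exponential
Time Hypothesis (Gap-ETH)~\cite{Dinur16,MR}. Refutations of the Exponential Time Hypothesis, which
would also refute Gap-ETH, have recently been claimed; see~\cite[Section~8]{Bartlmae}. For this reason
we state our result as an unconditional reduction. It also shows that the power of $1/\eps$ is optimal
under the weaker assumption that 3SAT has no $2^{O(N^\gamma)}$-time algorithm with $\gamma<1$.

Our algorithm builds on several known ideas. Dynamic programming over geometric cuts is due to
Arora~\cite{Arora} and Mitchell~\cite{Mitchell}, and dense and sparse regions are treated separately
by Bartal, Gottlieb and Krauthgamer~\cite{BGK}. Letting the precision on a cut depend on the number of
crossings is the idea of~\cite{KNW}. We prune tables by the rank-based method of Bodlaender et
al.~\cite{BCKN}, who also brought the matrix-tree theorem into this setting; for single-exponential
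algorithms that express strong connectivity by two arborescences, see~\cite{JKNW}. The lower bound
follows the general plan of embedding a gap problem in a grid, as in~\cite{Marx,KNW,CKO}.

\section{The \MR\ Problem in Fixed Dimension}\label{sec:upper}

From now on $\alpha=1$, $0<\eps\le1/2$, and hidden constants may depend on $d$. We work in the real RAM
with the floor function. Let $r=\lceil C/\eps\rceil$ for a sufficiently large constant $C$, so that it
suffices to achieve the ratio $1+O(1/r)$. Put $T=\lceil\log_2(nr)\rceil$, and let $\Phi=2^r$ if $d=2$
and $\Phi=r^r$ if $d\ge3$. An \emph{arborescence} is a spanning tree directed towards its root.

\subsection{Our Approach}

View an optimal solution as a set of balls, and consider a box of side $s$. If the balls inside it have
total radius $\Omega(rs)$, we can afford a hub that reaches the whole box. It then remains to lead every
point of the box to the hub, which is a minimum arborescence problem. Otherwise, a typical hyperplane
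through the box meets at most $r$ of these balls, whatever the dimension, and we cut the box in two.

The algorithm guesses the cuts, and rounded descriptions of the balls that cross them. The rounding is
finer when there are few such balls, and finer near a well-chosen \emph{anchor} on the cut. This keeps
the number of descriptions small, while the errors on the different levels form geometric series.

\subsection{The Approximation Algorithm}

\paragraph*{Rounding the input.}
Let $\Delta\le OPT$ be the longest side of the bounding box of $S$. Move each point to the nearest point
of a lattice of spacing $\eta=\Delta/(nr)$, and merge coinciding points. A valid assignment for either
set yields one for the other after adding $\sqrt d\,\eta$ to all ranges. (A merged point takes the
largest range of its originals; in the other direction, one original takes the range of the merged
point.) The loss is $O(OPT/r)$. After scaling, we may assume that $S\subset\Z^d$, that distinct points
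are at distance at least $6d$, and that $\diam S=O(nr)$.

\paragraph*{Boxes and cuts.}
A \emph{box} $Q$ is a product of half-open intervals with integer endpoints, and $s(Q)$ is the length
of its longest side. The root box $Q_0$ is a cube of side $O(nr)$ whose interior contains every ball of
radius $\diam S$ centered in $S$.

Suppose that $Q$ contains at least two points, so that $s=s(Q)\ge6$, and let $2^m\in(s/12,s/6]$. The
\emph{cuts} of $Q$ are the hyperplanes orthogonal to its first longest side, at the first $2^m$ integer
coordinates in the middle third of that side. A cut splits $Q$ into two \emph{children}; children
containing no point are discarded. The value of $s$ shrinks by a factor of at least $3/2$ in every $d$
steps, so the depth of any recursive cutting is $O(T)$.

For every depth and every $m$, draw $\Theta(T)$ independent uniform residues modulo $2^m$. A cut of a
box is a \emph{candidate} if its coordinate has one of the residues drawn for the depth and the $m$ of
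that box. The \emph{candidate boxes} are those obtained from $Q_0$ by candidate cuts. Boxes obtained at
different depths are regarded as different.

Each point $v$ lies in $T^{O(1)}$ candidate boxes. Indeed, fix the depth, and fix $s$ up to a factor of
$2$. Each bounding coordinate of the box is within $s$ of the corresponding coordinate of $v$. It
either comes from $Q_0$ or lies in one of $O(T^3)$ residue classes with modulus larger than $s/12$.

\paragraph*{Names and networks.}
A \emph{ball name} is a triple $\beta=(\lambda,c,R)$, where $\lambda$ is an integer power of two,
$c\in\lambda\Z^d$, and $R$ is a positive multiple of $\lambda$. Its \emph{cell} is $c+[0,\lambda)^d$,
its \emph{region} is the closed ball of radius $R$ around $c$, and its \emph{price} is
$R+\sqrt d\,\lambda$. We fix a point $o\in S$ and add a special ball name $*$, with cell and region
$\{o\}$ and with $\lambda=R=0$. Each box $Q$ also has a \emph{box name} $[Q]$, with an empty cell,
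region $Q$ and price $0$.

Let $U$ be a set of names containing $*$, called an \emph{interface}. A \emph{network} for $(Q,U)$ is a
digraph whose vertices are the points of $S\cap Q$, the names in $U$, and possibly some \emph{internal}
vertices labelled by names. The following arcs are allowed:
\begin{enumerate}[(a)]
\item from a point $v$ to a point $u$, with weight $|vu|$;
\item from a point to a ball name whose cell contains it, with weight $\sqrt d\,\lambda$;
\item from a ball name to a point, with weight equal to the distance from its region to the point,
and from a box name to a point of its region, with weight $0$;
\item from a name to a box name $[Q']$ such that $Q'$ lies in its region, with weight $0$.
\end{enumerate}
The \emph{cost} of the network has three parts. Each point pays the largest weight of an arc leaving
it, each arc of type (c) pays its weight, and each internal vertex pays its price.

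A digraph containing $U$ is \emph{viable} if each of its vertices reaches $U$ and is reached from $U$.
Its \emph{trace} is its reachability relation on $U$. If two digraphs $F,F'$ share exactly the vertices
$U$, then $F\cup F'$ is strongly connected if and only if both are viable and the union of their traces
is strongly connected.

\paragraph*{The main algorithm scheme.}
For each candidate box $Q$ we use a family $\cL(Q)$ of \emph{lists}, which are sets of at most $r$ ball
names, and a family $\cU(Q)$ of interfaces of size $O(r)$. These families are specified in
Lemmas~\ref{lem:lists} and~\ref{lem:interfaces}. Process the candidate boxes from the deepest to $Q_0$.
For each $U\in\cU(Q)$, compute a table $A[Q,U]$ of networks as follows.
\begin{enumerate}
\item Generate networks by the \emph{hub procedure} below.
\item Try every candidate cut, with children $Q_i$, every $L\in\cL(Q)$, all $U_i\in\cU(Q_i)$ with
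$U_i\subseteq U\cup L\cup\{[Q_i]\}$, and all $F_i\in A[Q_i,U_i]$. Generate the union of the $F_i$ and
the vertex set $U\cup L$, in which equal names of $U$, $L$ and the $U_i$ are identified. Add all arcs of
type (d) from $U\cup L$ to those $[Q_i]$ that belong to $U_i$.
\item Discard the networks that are not viable, and apply the \emph{pruning procedure} to the rest.
\end{enumerate}
Finally, convert the cheapest network in $A[Q_0,\{*\}]$ into a range assignment by
Lemma~\ref{lem:valid}.

\paragraph*{The hub procedure.}
Let $P=S\cap Q$, fix $h\in P$, and compute a $(1+1/r)$-spanner of $P$. Try every set $X\subseteq U$ of
names whose cells meet $P$, and every map $\pi:X\to U$. When $d=2$, try only the identity map.
Form a weighted digraph on $P\cup X$ from the spanner edges in both directions, the arcs of type (b)
into $X$, and an arc $\beta\to u$ for each allowed arc $\pi(\beta)\to u$ of type (c), with the same
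weight. Find a minimum-weight arborescence rooted at $h$, if there is one.

The generated network consists of this arborescence, with each arc $\beta\to u$ replaced by
$\pi(\beta)\to u$, together with one arc of type (b) into each name in $X$, the arcs from $h$ to all
other points of $P$, and all arcs of weight $0$ from $U$ to $P$.

\paragraph*{The pruning procedure.}
This is given by the following lemma.

\begin{lemma}\label{lem:prune}
Given viable networks for $(Q,U)$, sorted by cost and with known traces, we can select at most
$16^{|U|}$ of them, in time $2^{O(|U|)}$ per network, with the following property. If $F$ is one of the
given networks, $F'$ shares exactly $U$ with it, and $F\cup F'$ is strongly connected, then
$\hat F\cup F'$ is strongly connected for some selected $\hat F$ of no larger cost.
\end{lemma}
\begin{proof}
For a multidigraph $Y$ on $U$, let $B(Y)$ be its out-degree Laplacian with the row and column of $*$
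deleted, and let $\bar Y$ be its reverse. By the directed matrix-tree theorem~\cite{Tutte}, $\det B(Y)$
counts the arborescences rooted at $*$. Thus $Y$ is strongly connected if and only if
$\det B(Y)\det B(\bar Y)\ne0$.

The map $B$ is additive under unions of arc multisets. Moreover, $\det(B+B')$ is a signed sum of at
most $4^{|U|}$ products of a minor of $B$ and the complementary minor of $B'$. Hence there are integer
vectors $x(Y)$ and $x'(Y')$ of dimension at most $16^{|U|}$, with easily computed entries, whose inner
product is nonzero exactly when $Y\cup Y'$ is strongly connected.

Scan the networks by increasing cost, and select one if the vector $x$ of its trace is linearly
independent of those selected so far. Every vector is a linear combination of selected vectors of no
larger cost. If its inner product with $x'(Y')$ is nonzero, the same holds for one of these.
\end{proof}

\subsection{The Validity of the Output}

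The table $A[Q_0,\{*\}]$ is nonempty, since the hub procedure with $X=\{*\}$ generates a viable network.
Every network in this table is strongly connected.

\begin{lemma}\label{lem:valid}
A strongly connected network for $(Q_0,\{*\})$ yields a valid assignment of no larger cost.
\end{lemma}
\begin{proof}
A vertex $\beta$ labelled by a ball name can be entered only from its cell, so the cell contains a point
$p_\beta\in S$. Give each point a range equal to the largest weight of an arc leaving it. Then, for each
$\beta$, add to the range of $p_\beta$ the price of $\beta$ and the weights of all arcs leaving $\beta$.

Arcs of type (a) now belong to the communication graph. If $v\to\beta$ is an arc, then $v$ reaches
$p_\beta$. In turn, $p_\beta$ reaches every point in the region of $\beta$, and the head of every arc of
type (c) leaving $\beta$. A path that leaves $\beta$ through box names returns to $S$ inside the region
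of $\beta$. Thus each path between two points of the network gives a path in the communication graph.
\end{proof}

\subsection{The Approximation Ratio}

Fix an optimal assignment. Denote the range of $v$ by $\rho_v$, and the closed ball of radius $\rho_v$
around $v$ by $b_v$. Note that $1\le\rho_v\le\diam S$.

\begin{lemma}\label{lem:pack}
Distinct points $v,w$ satisfy $|vw|\ge\frac12\min\{\rho_v,\rho_w\}$.
\end{lemma}
\begin{proof}
Let $\rho_w\le\rho_v$. Give $w$ the range $|vw|$ and give $v$ the range $\rho_v+|vw|$. Every arc that
left $w$ can now be replaced by a path through $v$. The cost changes by $2|vw|-\rho_w$, and this is
nonnegative by optimality.
\end{proof}

\paragraph*{The decomposition.}
We build a tree of candidate boxes, starting from $Q_0$. A point $v\in Q$ is \emph{inner} to $Q$ if
$b_v$ meets none of the cuts chosen at proper ancestors of $Q$. In that case $b_v\subseteq Q$. Let
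$\mu(Q)$ be the sum of the ranges of the inner points, and write $s=s(Q)$. The box $Q$ is a \emph{leaf}
if it contains only one point, or if $\mu(Q)>rs/144$.

Suppose that $Q$ is not a leaf. For a cut $H$, let $K(Q,H)$ be the set of inner points whose balls meet
$H$, and let $k=|K(Q,H)|$. The ball $b_v$ meets at most $3\rho_v$ integer hyperplanes of each direction,
so the average of $k$ over all cuts is at most $36\mu(Q)/s\le r/4$. Define
\[
\err(Q,H)=\frac{ks}{rT}+\frac1{r^2}\sum_{v,w\in K(Q,H)}\sqrt{s\,(|vw|+\rho_v)}
\]
if $k\le r$, and $\err(Q,H)=0$ otherwise. Call $H$ \emph{good} if $k\le r$ and $\err(Q,H)$ is at most
four times its average over all cuts. By Markov's inequality, at least half of the cuts are good.

We split $Q$ by a good candidate cut $H$, and say that $Q$ \emph{owns} the points of $K(Q,H)$. The boxes
of a given depth are independent of the residues drawn for that depth, and the tree has $O(nT)$ boxes.
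Hence, with probability at least $1-1/n$, a good candidate exists whenever one is needed. We assume this
from now on. Each point is either owned by exactly one box or inner to a leaf.

\paragraph*{Rounding the balls.}
Suppose that $Q$ owns the set $K$, with $k=|K|\ge1$. Choose $w\in K$ minimizing
$\sum_{v\in K}\sqrt{|vw|+\rho_v}$. Put $\sigma=s/T^2$, and let the \emph{anchor} $a$ be a point of
$\sigma\Z^d$ nearest to $w$. For $v\in K$ put
\[
D_v=|va|+\rho_v+\sigma,\qquad
\lambda_v=\text{the largest power of two not exceeding }\ \frac{k}{r^2}\sqrt{sD_v}.
\]
Let $\beta_v=(\lambda_v,c_v,R_v)$ be the name whose cell contains $v$, where $R_v$ is the least multiple
of $\lambda_v$ that is at least $\rho_v+(\sqrt d+1)\lambda_v$. Its price is $\rho_v+O(\lambda_v)$, and its
region contains everything within distance $\lambda_v$ of $b_v$. Since $\rho_v\le s$, we have
\begin{equation}\label{eq:lambda}
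\lambda_v\ge\rho_v/(2r^2)\qquad\text{and}\qquad R_v=O(r^2\lambda_v).
\end{equation}
In particular, the numbers $\lambda_v$ come from a fixed set of $O(T)$ values. Let
$L^*(Q)=\{\beta_v:v\in K\}$; this list is empty if $Q$ owns no point.

\begin{lemma}\label{lem:error}
The sum of $\lambda_v$ over all owned points is $O(OPT/r)$.
\end{lemma}
\begin{proof}
By the choice of $w$, and since $\sqrt{s\sigma}=s/T$ and $k\le r$, the points owned by $Q$ contribute
$O(\err(Q,H))$, where $H$ is the chosen cut. As $H$ is good, it suffices to bound the sum, over the
non-leaf boxes, of the average of $\err(Q,\cdot)$.

The first term of $\err$ has average at most $36\mu(Q)/(rT)$. Each point is inner to $O(T)$ boxes, so
these terms add up to $O(OPT/r)$. The averages of the second term add up to at most
\[
\frac{12}{r^2}\sum_Q\ \sum_{H:\,|K(Q,H)|\le r}\ \sum_{v,w\in K(Q,H)}\sqrt{\frac{|vw|+\rho_v}{s(Q)}},
\]
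where $H$ ranges over the cuts of $Q$. Fix $v$ and one of the $O(\rho_v)$ hyperplanes $H$ that meet
$b_v$. The boxes contributing to this pair all contain $v$, so they are nested, and so are their sets
$K(Q,H)$. Considering the largest of them, we see that at most $r$ points $w$ occur. For a fixed $w$,
every contributing box has $s(Q)=\Omega(|vw|+\rho_v)$. The values $s(Q)$ decrease geometrically, so the
square roots add up to $O(1)$. The total is $O(r^{-2}\cdot r\sum_v\rho_v)=O(OPT/r)$.
\end{proof}

The families in the next two lemmas are defined without reference to the optimal solution. Their proofs
list the choices to be made, and so also show how to enumerate them.

\begin{lemma}\label{lem:lists}
For every candidate box $Q$ there is a family $\cL(Q)$ of $\Phi^{O(1)}T^{O(1)}$ lists, closed under
taking subsets, that contains $L^*(Q)$ if $Q$ is a non-leaf box of the decomposition.
\end{lemma}
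\begin{proof}
There are $rT^{O(1)}$ choices for the cut, for $k$ and for $a$; fix them. Say that $v$ has
\emph{level} $j$ if $2^{-j-1}s<D_v\le2^{-j}s$, so that $-O(1)\le j\le2\log_2T$. Put
$M_j=2^{-j/2}r^2/k$. On level $j$ we have $\lambda_v=\Theta(2^{-j}s/M_j)$, which leaves $O(1)$ values for
$\lambda_v$. Also, both $|c_va|$ and $R_v$ are $O((M_j+1)\lambda_v)$.

A level with $M_j\le1$ therefore offers $O(1)$ names. These levels offer $O(\log T)$ names altogether,
and we allow all $T^{O(1)}$ subsets of them. The other $O(\log r)$ levels offer $r^{O(1)}$ names. For
$d\ge3$ we allow any $r$ or fewer of these, which gives $r^{O(r)}$ choices.

Now let $d=2$ and $M_j>1$. Put $v$ in \emph{class} $(j,m)$, where $m\ge0$ is least with
$\rho_v\le2^m\lambda_v$; then $2^m=O(M_j)$. Measured in units of $2^{-j}s/M_j$, the points of this class
lie in a known rectangle along the cut, of length $O(M_j)$ and width $O(2^m)$, and they have
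$R_v=O(2^m)$. So the class offers $O(M_j4^m)$ names. Only $O(M_j2^{-m})$ of them occur in $L^*(Q)$. This
is immediate for $m=0$, and for $m\ge1$ the points are $\Omega(2^m)$ units apart by
Lemma~\ref{lem:pack}.

Let $C'$ be a constant valid in both bounds. We allow at most $\kappa=\min\{k,\,C'M_j2^{-m}\}$ names from
the class. With $y=C'M_j/\kappa\ge2^m$, the class offers at most $\kappa y^3$ names, so the number of
choices is at most $(ey^3)^\kappa$. Its logarithm is
\[
O(\kappa y^{1/3})=O(\kappa^{1/2}\kappa^{1/6}M_j^{1/3})
=O\big((kM_j)^{1/2}\,2^{-m/6}\big)=O\big(r\,2^{-j/4}\,2^{-m/6}\big).
\]
Summing over $j$ and $m$ gives $O(r)$, so there are $2^{O(r)}$ choices in total. In every dimension, we
keep only the resulting sets of size at most $r$.
\end{proof}

\paragraph*{The interfaces.}
Let $U^*(Q_0)=\{*\}$. For any other box $Q$ of the decomposition, with parent $Q'$, let $U^*(Q)$ consist
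of:
\begin{itemize}
\item the name $*$;
\item each $\beta_v$ such that $v$ is owned by a proper ancestor of $Q$, the ball $b_v$ meets $Q$, and
either $v\in Q$ or $\lambda_v<\diam Q$;
\item the name $[Q]$, if $Q$ lies in the region of a member of $U^*(Q')\cup L^*(Q')$.
\end{itemize}
The conditions on $b_v$, $v$ and $\lambda_v$ pass from a box to its parent. Hence
$U^*(Q)\subseteq U^*(Q')\cup L^*(Q')\cup\{[Q]\}$.

\begin{lemma}\label{lem:interfaces}
For every candidate box $Q$ there is a family $\cU(Q)$ of $\Phi^{O(1)}T^{O(1)}$ interfaces of size $O(r)$
that contains $U^*(Q)$ if $Q$ belongs to the decomposition.
\end{lemma}
\begin{proof}
At most $2d$ ancestors $Q'$ have a cut that supports a facet of $Q$. The names that come from one of them
form a member of $\cL(Q')$, and there are $T^{O(1)}$ candidate boxes containing $Q$. This gives
$\Phi^{O(1)}T^{O(1)}$ choices.

Consider a name $\beta_v\in U^*(Q)$ that comes from another ancestor, with cut $H$, and let $s=s(Q)$. A
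later parallel cut separates $Q$ from $H$. That cut lies in the middle third of a box whose longest side
is at least $s$, so $Q$ is at distance at least $s/3$ from $H$. The ball $b_v$ meets both $Q$ and $H$.
Thus $\rho_v\ge s/6$, and $\lambda_v\ge s/(12r^2)$ by~\eqref{eq:lambda}.

By Lemma~\ref{lem:pack}, only $O(1)$ such points lie in $Q$. The cell of each meets $Q$, which leaves
$Tr^{O(1)}$ possibilities for its name. The remaining points have $\lambda_v<\sqrt d\,s$, and hence
$\rho_v=O(r^2s)$. For any $\rho\ge s/6$, Lemma~\ref{lem:pack} allows only $O(1)$ balls with radius in
$[\rho,2\rho]$ to meet $Q$. So there are $O(\log r)$ remaining points, and each has $r^{O(1)}$ possible
names. We try all these choices, add $*$, and optionally add $[Q]$.
\end{proof}

\paragraph*{The reference network.}
Let $Q$ be a leaf and $P=S\cap Q$. Call the points of $P$ that are not inner to $Q$ \emph{senders}, and
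let $\Lambda(Q)$ be the sum of their values $\lambda_v$. Define a network $F^*(Q)$ for $(Q,U^*(Q))$ as
follows. Each inner point $v$ has arcs to all other points in $b_v$. Each sender $v$ has an arc to
$\beta_v$. If $o\in P$, it has an arc to $*$. Finally, we include all arcs of weight $0$ from $U^*(Q)$
to $P$. Combine these networks along the decomposition as in Step~2, using the lists $L^*$, and call the
result $F^*$.

\begin{lemma}\label{lem:ref}
The network $F^*$ is strongly connected.
\end{lemma}
\begin{proof}
Let $u\in S\cap b_v$. We show that $v$ reaches $u$; this is clear if $v$ is inner to a leaf. Otherwise,
let $Q'$ own $v$. The name $\beta_v$ is passed from $Q'$ down to the leaf containing $v$, where it
receives an arc from $v$. Now follow the boxes from $Q'$ down to the leaf containing $u$. If $\beta_v$
is passed all the way, it has an arc to $u$. If not, the first box $Q$ that does not receive it has
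$\diam Q\le\lambda_v$ and contains $u$. Then $Q$ lies in the region of $\beta_v$, so there is a path
from $\beta_v$ through $[Q]$ and further box names to $u$.

Thus all points lie in one strong component. By construction, every name is reached from a point and
reaches a point.
\end{proof}

It remains to compare $F^*(Q)$ with the output of the hub procedure. In the plane we cannot afford to
enumerate the maps $\pi$, and we use the following lemma instead.

\begin{lemma}\label{lem:boundary}
Let $V\subset[0,s]^2$ be finite and nonempty, and let $y_v$ be the height of $v$. There is an
arborescence on $V$, with parent function $p$, such that $\sum_v\max\{0,\,|v\,p(v)|-y_v\}=O(s)$, the sum
being over all non-root points.
\end{lemma}
\begin{proof}
Order the points by nondecreasing height. For each $v$ other than the first, let $v'$ be an earlier point
at the smallest horizontal distance from $v$, and call this distance $\ell_v$. Put each $v$ with
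$y_v,\ell_v>0$ in group $i=\lfloor\log_2(y_v/\ell_v)\rfloor$.

If $v$ precedes $w$ in group $i$, then $\ell_w>2^{-i-1}y_w\ge2^{-i-1}y_v\ge\ell_v/2$. Their horizontal
distance is therefore at least $\ell_w>(\ell_v+\ell_w)/3$. So the intervals of radius $\ell_v/3$ around
the abscissae of a group are disjoint, and $\sum\ell_v=O(s)$ in each group.

If $y_v\ge\ell_v$, set $p(v)=v'$. When $\ell_v=0$ this contributes nothing. Otherwise $i\ge0$ and
$|vv'|\le y_v+\ell_v^2/(2y_v)\le y_v+2^{-i}\ell_v$, so these points contribute $O(s)$ in total. The other
points, including the first, have total height at most $s+\sum_{i<0}2^{i+1}O(s)=O(s)$. Join them by a
path from left to right, whose length is $O(s)$. Every chain of pointers $v\mapsto v'$ ends on this path.
\end{proof}

\begin{lemma}\label{lem:leaf}
Let $Q$ be a leaf, and let $F'$ be a digraph that shares exactly $U^*(Q)$ with $F^*(Q)$. If
$F^*(Q)\cup F'$ is strongly connected, then the hub procedure for $(Q,U^*(Q))$ generates a network $F$,
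of cost at most $(1+O(1/r))\,\mu(Q)+O(\Lambda(Q))$, such that $F\cup F'$ is strongly connected.
\end{lemma}
\begin{proof}
Write $\mu,\Lambda,s$ for the values at $Q$. Let $X$ be the set of names entered by arcs of $F^*(Q)$. We
will choose $\pi$ so that each $\beta\in X$ reaches $\pi(\beta)$ in $F'$, possibly by the empty path.
Let $F$ be the resulting network. In $F\cup F'$, every point of $P$ reaches $h$, and $h$ reaches all of
$P\cup X$. Each arc of $F^*(Q)$ either goes from $P$ to $P\cup X$ or also belongs to $F$. Hence
$F\cup F'$ is strongly connected. The cost of $F$ exceeds the weight of the arborescence by at most
$\sqrt d\,\Lambda+\diam P$.

If $|P|=1$, the identity map gives an arborescence of weight $0$, and we are done. Otherwise
$s=O(\mu/r)$. It then suffices to find $\pi$, and arcs of total weight $\mu+O(\Lambda+s)$ along which
all of $P\cup X$ reaches $h$. We may use arbitrary arcs between points here, since replacing them by
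spanner paths multiplies the weight by at most $1+1/r$.

\emph{Case $d\ge3$.} Take an arborescence of $F^*(Q)\cup F'$ rooted at $h$. For $\beta\in X$, follow its
path up to the first point $u\in P$, and let $\pi(\beta)$ be the vertex before $u$. Then
$\pi(\beta)\in U^*(Q)$, the arc $\pi(\beta)\to u$ has weight $0$, and the path from $\beta$ to
$\pi(\beta)$ lies in $F'$. Use the arc $\beta\to u$, and let the points keep their arcs of the
arborescence. The total weight is at most $\mu+\sqrt d\,\Lambda$.

\emph{Case $d=2$.} Let $\pi$ be the identity. The ball of a sender $v$ meets a cut that avoids the
interior of $Q$, so $v$ is within distance $\rho_v$ of a side of $Q$. Group the senders by their nearest
side and apply Lemma~\ref{lem:boundary} to each group, measuring heights from that side. Give each of
the at most four roots the parent $h$. For every sender $v$ use the arcs $v\to\beta_v\to p(v)$, whose
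weight is at most $\sqrt d\,\lambda_v+\max\{0,|v\,p(v)|-\rho_v\}$. These weights add up to
$O(\Lambda+s)$. If $*\in X$, use the arc $*\to o$.

Each inner point other than $h$ uses its arc in an arborescence of the optimal communication graph
rooted at $h$. These arcs stay in $P$ and weigh at most $\mu$ in total. They lead every inner point to
$h$ or to a sender.
\end{proof}

\begin{lemma}\label{lem:ratio}
The table $A[Q_0,\{*\}]$ contains a network of cost at most $(1+O(1/r))\,OPT$.
\end{lemma}
\begin{proof}
Start with $F^*$ and process the decomposition bottom-up. At each box $Q$ we replace the part belonging
to $Q$ by a member of $A[Q,U^*(Q)]$, keeping the whole network strongly connected. At a leaf, apply
Lemma~\ref{lem:leaf} and then Lemma~\ref{lem:prune}. At any other box, the current part is generated in
Step~2, by Lemmas~\ref{lem:lists} and~\ref{lem:interfaces}. It is viable, so Lemma~\ref{lem:prune}
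applies. The final cost is at most
\[
\sum_{v\text{ owned}}\big(\rho_v+O(\lambda_v)\big)
+\sum_{Q\text{ leaf}}\big((1+O(1/r))\,\mu(Q)+O(\Lambda(Q))\big).
\]
Each $\rho_v$ is counted once, and each owned point is a sender in one leaf. The claim follows from
Lemma~\ref{lem:error}.
\end{proof}

\paragraph*{Complexity.}
The sum of $|S\cap Q|$ over all candidate boxes is $nT^{O(1)}$, and each box has $\Phi^{O(1)}T^{O(1)}$
tables of size $2^{O(r)}$. In Step~2, the viability, trace and cost of a network are computed from the
traces and costs of its parts. Thus this step and the pruning take $\Phi^{O(1)}T^{O(1)}$ time per table.

The hub procedure tries $\Phi^{O(1)}$ pairs $(X,\pi)$. A $(1+1/r)$-spanner with $r^{O(1)}|P|$ edges can
be built in $r^{O(1)}|P|\log n$ time~\cite{CK}. A minimum arborescence in a digraph with $m$ arcs can be
found in $O(m\log m)$ time~\cite{GGST}, and the trace is found by $O(r)$ graph searches. The total time
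is $\Phi^{O(1)}nT^{O(1)}=\Phi^{O(1)}n\log^{O(1)}n$.

To avoid randomness, declare every cut a candidate. There are then $(nr)^{O(1)}$ boxes, and each factor
$T^{O(1)}$ above becomes $(nr)^{O(1)}$. Together with Lemmas~\ref{lem:valid} and~\ref{lem:ratio}, this
proves our main result.

\begin{theorem}\label{thm:main}
Fix $d\ge2$ and let $\alpha=1$. Let $f_d(\eps)=1/\eps$ if $d=2$, and $f_d(\eps)=(1/\eps)\log(1/\eps)$ if
$d\ge3$. For $n$ points in $\R^d$ and $0<\eps\le1/2$, a valid range assignment can be computed in time
$2^{O(f_d(\eps))}\,n\log^{O(1)}n$ whose cost is at most $(1+\eps)\,OPT$ with probability at least $1-1/n$.
The same ratio can be achieved deterministically in time $2^{O(f_d(\eps))}\,n^{O(1)}$.
\end{theorem}

In particular, polynomial time suffices for the ratio $1+1/\log n$ in the plane, and for the ratio
$1+\log\log n/\log n$ in every fixed dimension.

\section{The Dependence on $\eps$}\label{sec:lower}

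Fix constants $\delta>0$ and $B$. An instance of \textsc{Gap-3SAT} is a 3CNF formula $\varphi$ with $N$
clauses, in which every variable occurs at most $B$ times. It is promised to be either satisfiable or
\emph{far}, meaning that every assignment falsifies at least $\delta N$ clauses. Constants in this
section may depend on $\delta$ and $B$, and $N$ is assumed to be large. Since $\R^3\subseteq\R^d$ for
$d\ge3$, we consider only $d\in\{2,3\}$.

\subsection{Our Approach}

We first spread $\varphi$ over the lines of a grid of side $O(M)$. We then build a point set that has a
valid assignment of cost $O(M^d)$ if $\varphi$ is satisfiable, and that requires $\Omega(M)$ more if
$\varphi$ is far. In the plane, each line carries a constant number of bits. In $\R^3$, a line can carry
$\Theta(\log N)$ bits, encoded in the \emph{position} of a transmitting point. This is the source of the
additional logarithm.

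\subsection{The Construction}

\paragraph*{The line system.}
A \emph{line system} is a set of axis-parallel lattice lines, clipped to $[0,2M-1]^d$, with at most two
through any point. Each line has a set of at most $q$ possible labels, and each crossing has a nonempty
set of permitted pairs of labels. A labelling of some of the lines is \emph{consistent} if it is
permitted at every crossing of two labelled lines.

\begin{lemma}\label{lem:lines}
From $\varphi$ we can construct a line system with the following properties. If $\varphi$ is satisfiable,
all lines can be labelled consistently. If $\varphi$ is far, every consistent labelling omits
$\Omega(M^{d-1})$ lines. For $d=2$ we have $M=3N$ and $q=8$. For $d=3$ and any fixed $\gamma>0$, we can
take $M=\lceil\sqrt{N/b}\,\rceil$ and $q=2^{3Bb}$, where $b=\lfloor\gamma\log_2N\rfloor$.
\end{lemma}
\begin{proof}
For $d=2$, use a column for each variable, labelled by its value, and a row for each clause, labelled by
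an assignment that satisfies it. Crossings require agreement. Each line concerns at most $B$ clauses, and
the claim follows.

For $d=3$ we use the familiar routing on a mesh by edge coloring (see~\cite{Leighton}). For
$0\le x,y,z<M$, take the \emph{source} lines $(2x+1,2y,\cdot)$, the \emph{target} lines
$(2x,2y+1,\cdot)$, and the horizontal lines $(\cdot,2y,2z)$ and $(2x,\cdot,2z)$. Place at most $3b$
variables on each source and at most $b$ clauses on each target.

Each occurrence of a variable in a clause is a \emph{packet}, to be sent from a source $(2x+1,2y,\cdot)$
to a target $(2x',2y'+1,\cdot)$. Regard it as an edge between $y$ and $x'$ in a bipartite multigraph. The
degrees are at most $3BbM$, so by K\H{o}nig's theorem there is a proper edge coloring with $3BbM$ colors.
Assign $3Bb$ colors to each height $z$. A packet of height $z$ goes from its source to its target along
$(\cdot,2y,2z)$ and then $(2x',\cdot,2z)$. Each horizontal line carries at most $3Bb$ packets.

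A source is labelled by values for its variables, and a horizontal line by one bit for each of its
packets. A target is labelled by bits for its packets that satisfy its clauses. A crossing requires
agreement on the packets that change lines there. Each line concerns $O(b)$ clauses. In a consistent
labelling, a clause whose lines are all labelled is satisfied by the values on the sources. So a far
formula forces $\Omega(N/b)=\Omega(M^2)$ omitted lines.
\end{proof}

Call the lattice points on the lines \emph{junctions}, and the unit edges on the lines \emph{links}. Give
each link a value in $\{0,\dots,q-1\}$. A tuple of values on the links at a junction is \emph{permitted}
if links of the same line carry the same label of that line, and the condition of the crossing, if there
is one, holds.

\paragraph*{Variables, clauses and the sea.}
We will express these conditions by clauses of at most three literals, in which each Boolean variable
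occurs at most twice with one sign and at most once with the other. Any CNF formula can be brought to
this \emph{normal form} by splitting long clauses, and by replacing each variable with copies joined in a
cycle of implications~\cite{Tovey}.

Let $g>0$ be a small spacing, fixed below. A \emph{wire} is a tree in the lattice $g\Z^d$, represented by
its vertices and edge midpoints. Our set $S$ consists of \emph{components}, each a wire or a single
point. They have diameter $O(1)$ and are at distance at least $g$ from each other.

In local coordinates with unit $g$, a Boolean variable is the wire from $(0,0)$ to $(4,0)$. Its two ends
stand for its two literals. A clause is a wire with one \emph{tip} for each of its literals. The tips for
the literal at $(0,0)$ are at $(-1,0)$ and, if it occurs twice, at $(0,1)$. The tip for the other literal
is at $(5,0)$. Each clause leaves its tip straight away from the variable.

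The \emph{sea} is a set of single points of $g\Z^d$. At every variable it includes $(0,-1)$ and
$(4,\pm1)$, and also $(0,1)$ if that is not a tip. Our layouts will have the following property.
\begin{enumerate}
\item[(P)] If a point outside a clause is at distance less than $5g/4$ from it, then the point belongs to
a variable, and lies within $g/2$ of the end that stands for a literal of this clause.
\end{enumerate}

\paragraph*{The layout in the plane.}
Encode each link value by three Boolean variables, and describe the permitted tuples of each junction by
a formula of constant size. Draw these formulas at their junctions. Remove the crossings with
Lichtenstein's crossover gadget~\cite{Lichtenstein}, which is a planar formula of constant size that
copies two truth values across each other. Then pass to normal form, which preserves planarity.

Next, subdivide each edge between a literal $\ell$ and a clause: replace $\ell$ in the clause by a new
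\emph{bridge} variable $z$, and add the clause $\neg z\vee\ell$. All these changes are local and of
constant size. Hence, if all clauses within a constant distance of a junction are satisfied, its links
carry a permitted tuple. Conversely, link values permitted at all junctions extend to a satisfying
assignment.

There are finitely many types of junction, so the drawing fits on a lattice of constant spacing. Refine
this lattice by a constant factor, to obtain the spacing $g=\Omega(1)$ and room for the gadgets. We can
then satisfy (P), and choose the sea, within a square of side $O(M)$, so that its part in each face of
the drawing is connected by steps of length $g$. Note that each end of a bridge is at distance $g$ from
the sea on both of its sides. Put $p=g/4$.

\paragraph*{The layout in space.}
For each junction, take a Boolean variable $z_\tau$ for every permitted tuple $\tau$, and a variable
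$y_{e,i}$ for every incident link $e$ and value $i$. Take the clauses
\[
\bigvee_\tau z_\tau,\qquad \neg z_\tau\vee y_{e,\tau(e)},\qquad \neg y_{e,i}\vee[e=i],
\]
where $[e=i]$ states that link $e$ has value $i$. For given link values, these clauses are satisfiable
exactly when the tuple is permitted. Pass to normal form; the size remains $q^{O(1)}$.

A graph of this size and of maximum degree three can be drawn with disjoint lattice paths in a cube of
side $q^{O(1)}$, with prescribed terminals on the boundary, for example by giving each edge its own
layer. After a refinement by a constant factor, the gadgets fit, (P) holds, and the sea in the cube can
be chosen connected. Let the cube have side $\ell=q^{O(1)}$ lattice steps, where $\ell$ is even and the
same for all junctions. Set
\[
g=\frac1{100\ell^3},\qquad w=\frac{\ell g}2\le\frac1{200},\qquad p=\frac{g^2}2 ,
\]
and center the cube, whose side is now $2w$, at its junction. We choose $\gamma$ in
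Lemma~\ref{lem:lines} small enough that $p\ge1/M$. Three further ingredients complete the layout.

\emph{Selectors.} Each link $e$ has a \emph{selector}, a straight wire of length $w$ that starts at the
midpoint of $e$. It points in the $+z$ direction if $e$ is horizontal, and in the $+x$ direction if $e$
is vertical. Choose $q$ points on its first half, at least $10g$ apart. In each of the two cubes at the
ends of $e$, the tip for $[e=i]$ is the orthogonal projection of the $i$-th point onto the face that $e$
passes through. These tips are the only clause points on the boundaries of the cubes.

\emph{Chains.} On each unit edge of $[0,2M-1]^3$ that is not a link, place sea points at spacing $g$
outside the cubes. The sea of each cube includes the centers of the faces where these chains arrive. The
whole sea is then connected by steps of length $g$. Indeed, there are no horizontal links at odd
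heights, and no vertical links where $x\equiv y\pmod2$. From any other position $(x,y)$, increasing its
even coordinate by one does not use a link.

\emph{Helpers.} Place single points, called \emph{helpers}, at the centers of all unit cubes and unit
squares of the lattice in $[-1,2M]^3$. Omit the square center at which each selector points, that is, the
one at distance $1/2$ from its start in its direction. No horizontal square is omitted, and nothing is
omitted in the top layer of cubes. So the helpers are connected by steps of length $1/2$.

The start of each selector is at distance $1/2$ from a helper. For a horizontal link, take an adjacent
horizontal square. For a link on a source line take the square in direction $+y$, and for a link on a
target line take the square in direction $-x$. By the parities of the lines, these are not omitted.

\subsection{The Correctness of the Reduction}

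For a component $C$, let $g_C$ be its distance from the rest of $S$. It equals $g$ for variables, clauses
and sea points.

For a selector, $g_C=1/2-w$. This is its distance from the two cubes of its link, and it is attained at
the tips. Its start is at distance at least $1/2$ from all other lattice edges and from the helpers, and
at least $\sqrt2/2$ from the starts of other selectors. For a helper, $g_C=1/2$. It is at least that far
from the lattice edges and from other helpers and, because of the omissions, from the selectors. Its
distance from every junction cube exceeds $2/3$.

In a valid assignment $\rho$, every range is at least $g/2$, and some point of $C$ has range at least
$g_C$. Thus the \emph{excess}
\[
E_C=\sum_{v\in C}\rho(v)-\Big((|C|-1)\frac g2+g_C\Big)
\]
is nonnegative. The cost of $\rho$ is $\Gamma_0+\sum_CE_C$, where
$\Gamma_0=\sum_C\big((|C|-1)g/2+g_C\big)$. We have $\Gamma_0=O(M^d)$; in space this holds because each
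junction cube has $O(\ell^3)$ points and $g=O(\ell^{-3})$.

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $OPT\le\Gamma_0+O(1)$.
\end{lemma}
\begin{proof}
Label all lines consistently, and extend the link values to an assignment satisfying all clauses. In each
component, give one point the range $g_C$ and all others the range $g/2$. For a variable, choose the end
of its true literal. For a selector of value $i$, choose its $i$-th point. For a clause, choose a tip of
a Boolean literal. Each component is then strongly connected.

The whole sea lies in one strong component. In space this was shown above. In the plane, each bridge
connects the seas on its two sides in both directions, and the dual of a plane graph is connected. Every
variable reaches the sea and is reached from it. Every clause reaches a variable, and is reached from
the variable or selector of a true literal. This finishes the planar case.

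In space, the helpers reach one another and all selectors, and each selector reaches a clause. Raising
the range of one sea point by $O(1)$, so that it reaches a helper, makes the assignment valid.
\end{proof}

\begin{lemma}\label{lem:no}
If $\varphi$ is far, then $OPT\ge\Gamma_0+\Omega(M)$.
\end{lemma}
\begin{proof}
Fix a valid assignment, and call $C$ \emph{regular} if $E_C<p$. Since $p\le g/4$, only one point of a
regular component reaches outside it, and that point has range less than $g_C+p$.

By (P), a regular clause or sea point reaches no other clause, and a regular variable reaches clauses for
at most one of its two literals. A regular helper reaches no clause. A regular selector reaches no clause
point other than the tips facing it. If it reaches a tip at transverse offset $t$ from the transmitting
point, then $t^2<(g_C+p)^2-g_C^2\le2p=g^2$. So it reaches the tips of at most one value $i$. Give each
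regular variable and selector the value of the literal whose clauses it reaches, if any, and choose all
other values arbitrarily. Every clause that is entered from a regular component is then satisfied.

The ranges in a component $C$ are at most $g_C+E_C$. For each $C$ that is not regular, \emph{spoil} all
lines within distance $c_0+E_C$ of $C$, where $c_0$ is a large constant. The clauses near an unspoiled
line must be entered, and can be entered only from regular components, so they are satisfied. Hence the
link values give a consistent labelling of the unspoiled lines. By Lemma~\ref{lem:lines},
$\Omega(M^{d-1})$ lines are spoiled.

On the other hand, $C$ spoils $O(\min\{1+E_C,M\}^{d-1})$ lines. This is $O(M^{d-2}E_C)$, because
$E_C\ge p=\Omega(M^{2-d})$. Therefore $\sum_CE_C=\Omega(M)$.
\end{proof}

The set $S$ has $N^{O(1)}$ points, whose coordinates are multiples of $g/2$. The relative gap between
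Lemmas~\ref{lem:yes} and~\ref{lem:no} is $\Omega(M^{1-d})$. Substituting the values of $M$ gives the
following theorem.

\begin{theorem}\label{thm:lower}
Fix $d\ge2$, $\delta>0$ and $B$, and let $\alpha=1$. There are a constant $c>0$ and a polynomial-time
algorithm that maps a \textsc{Gap-3SAT} instance with $N$ clauses, for large $N$, to a set
$S\subset\Z^d$ and a number $\Gamma$ with the following properties. If the formula is satisfiable, then
$OPT\le\Gamma$. If it is far, then $OPT>(1+\eps_N)\Gamma$. Here $\eps_N=c/N$ for $d=2$, and
$\eps_N=c\log N/N$ for $d\ge3$.
\end{theorem}

Gap-ETH asserts that, for some $\delta>0$, even randomized algorithms need time $2^{\Omega(N)}$ for
\textsc{Gap-3SAT}. The bound on occurrences can be imposed with a constant-factor increase in size and a
constant-factor loss in the gap~\cite{PY}.

\begin{corollary}
Fix $d\ge2$ and let $\alpha=1$.
\begin{enumerate}[(i)]
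\item A $(1+\eps)$-approximation scheme for \MR\ with running time $2^{o(f_d(\eps))}n^{O(1)}$ would solve
\textsc{Gap-3SAT} in time $2^{o(N)}$, for all $\delta$ and $B$, contrary to Gap-ETH.
\item A scheme with running time $2^{O(\eps^{-\gamma})}n^{O(1)}$, where $0<\gamma<1$, would solve 3SAT
with $N$ clauses in time $2^{N^\gamma\log^{O(1)}N}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Run the scheme with $\eps=\eps_N$ and compare the cost with $(1+\eps_N)\Gamma$. Since
$f_d(\eps_N)=\Theta(N)$, part (i) follows. For (ii), first apply the quasilinear PCP theorem of
Dinur~\cite{Dinur07}. Together with~\cite{PY}, it reduces 3SAT with $N$ clauses in polynomial time to
\textsc{Gap-3SAT} with $N\log^{O(1)}N$ clauses, for some constants $\delta$ and $B$.
\end{proof}

\end{document}
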